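\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wT}{\widetilde{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Sharper bounds for tori acting on GKM manifolds]{Sharper upper bounds for tori acting on GKM manifolds, and Masuda's extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

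\begin{abstract}
We study the largest dimension $\tau(M)$ of a torus action which extends the $T^n$-action on a GKM manifold $M^{2m}$. Kuroki bounded such extensions by the rank of the group of axial functions $\A(M)$. For $3$-independent, simply connected $M$ without odd cohomology, we introduce an integer $\rho(M)$ and prove that $\tau(M)\le\rho(M)\le\rk\A(M)$. For all $3\le n\le\ell\le m$ we construct an $n$-independent Hamiltonian GKM manifold with $\tau(M)=\rho(M)=\ell$ and $\rk\A(M)=m$. This answers negatively Masuda's question whether every $4$-independent action extends to a $T^m$-action. Using algebraic $K$-theory, we show that the answer is negative even for smooth projective varieties. We also answer negatively the version of the question for GKM graphs, in every complexity $m-n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A torus action is of GKM type, after Goresky, Kottwitz and MacPherson \cite{GKM}, when its fixed points and one-dimensional orbits fit together into a finite graph. Guillemin and Zara \cite{GuZa} showed that much of the geometry can be read from this graph once its edges are labelled by weights. In this paper we ask how far such an action can be enlarged, and whether the graph determines the answer.

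We first fix the setting. An \emph{$(m,n)$-type GKM manifold} is a closed connected almost complex manifold $M^{2m}$ with an effective action of $T=T^n$ preserving the almost complex structure, such that $M^T$ is finite and non-empty and the orbits of dimension at most one form a connected union of finitely many invariant $2$-spheres. The number $m-n$ is the \emph{complexity}. We call $M$ \emph{$k$-independent} if any $k$ of the weights at each fixed point are linearly independent. An \emph{extension} is a smooth effective action of a torus $\wT\supset T$ which restricts to the given action. It need not preserve the almost complex structure. Put
\[
\tau(M)=\max\{\dim\wT\mid \wT\text{ is an extension}\},\qquad n\le\tau(M)\le m .
\]

Kuroki \cite{Ku} attached to the GKM graph of $M$ a free abelian group $\A(M)$, the \emph{group of axial functions}. His main theorem says that the graph extends to an $(m,\ell)$-type GKM graph exactly when $\ell\le\rk\A(M)$. He deduced that $\rk\A(M)$ bounds the dimension of the extensions which preserve the almost complex structure. Whether an extension of the graph comes from an extension of the action is recorded as unknown by Konstantis, Sabatini and Zoller \cite{KSZ}. They note in particular that they know no $4$-independent Hamiltonian action which fails to extend to a toric one. This is a case of the following problem.

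\begin{problem}[Masuda, see {\cite[Problem 1]{GS}}]\label{prob}
Let $M$ be a $4$-independent $(m,n)$-type GKM manifold with $H^{\rm odd}(M;\Z)=0$.
\begin{enumerate}
\item[(i)] Does the action extend to $T^m$, that is, is $\tau(M)=m$?
\item[(ii)] Does the graph extend to an $(m,m)$-type GKM graph, that is, is $\rk\A(M)=m$?
\end{enumerate}
\end{problem}

Goertsches and Solomadin \cite{GS} answered (ii) affirmatively for Hamiltonian actions and in complexity one. Solomadin \cite{So2} did so in complexity two, and in complexity three when the $2$-skeleton of the orbit space has finite fundamental group. For abstract graphs (ii) is known to fail \cite{So1}.

Throughout the paper we consider GKM manifolds which satisfy
\begin{equation}\tag{$*$}\label{star}
M\text{ is $3$-independent and simply connected, and }H^{\rm odd}(M;\Z)=0 .
\end{equation}
The first condition makes the connection on the graph unique. The other two hold for all Hamiltonian GKM manifolds. In Section~\ref{sect:3} we single out the \emph{obstructed} elements of $\A(M)$ by homotopy conditions on the given $T$-action. We define $\rho(M)$ as the largest rank of a subgroup which contains the axial functions coming from $T$ and has no obstructed element. Our main theorem is the following.

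\begin{theorem}\label{main:1}
\begin{enumerate}
\item Every GKM manifold satisfying \eqref{star} has
\[
\tau(M)\le\rho(M)\le\rk\A(M).
\]
\item For all integers $3\le n\le\ell\le m$ there is an $n$-independent Hamiltonian $(m,n)$-type GKM manifold $M$ with
\[
\tau(M)=\rho(M)=\ell,\qquad \rk\A(M)=m .
\]
Its GKM graph is independent of $\ell$, and is that of a subtorus acting on the toric manifold $\C P^n\times(\C P^1)^{m-n}$.
\end{enumerate}
\end{theorem}

Thus the new bound is exact on a family on which the error of Kuroki's bound takes every possible value. Part (2) also shows that no invariant of the graph could achieve this. The case $\ell=n$ gives the next statement.

\begin{corollary}\label{main:2}
For all $4\le n<m$, Problem~\ref{prob}{\rm(i)} has a negative answer for a Hamiltonian $(m,n)$-type GKM manifold whose action does not extend even to $T^{n+1}$.
\end{corollary}

One may still hope for a positive answer in algebraic geometry. This fails too, however high the independence.

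\begin{theorem}\label{main:3}
For every even $n\ge6$ and all sufficiently large $m$, there is a smooth complex projective variety $M$ with an algebraic $(\C^*)^n$-action such that $(M,T^n)$ is an $(n-3)$-independent $(m,n)$-type GKM manifold and $\tau(M)<\rk\A(M)=m$.
\end{theorem}

Finally, outside the Hamiltonian class the graph itself need not extend.

\begin{theorem}\label{main:4}
For all $n\ge4$ and $m\ge n+4$ there is an $n$-independent $(m,n)$-type GKM manifold $M$ satisfying \eqref{star} with $\rk\A(M)=n$. In particular, Problem~\ref{prob}{\rm(ii)} has a negative answer.
\end{theorem}

Complexity three is therefore the only complexity in which (ii) remains undecided. We do not settle that case. We also do not compute $\tau(M)$ in Theorem~\ref{main:3}, and we do not claim that $\tau=\rho$ in general.

\begin{remark}
Our constructions use several earlier ideas. Twisting a complexity one action by a map into $S^2$ goes back to the paintings of Karshon and Tolman \cite{KT}, who give examples indexed by $[S^k,S^2]$. Their spaces are tall, and so are not GKM manifolds. Liu, Palmer and Tolman use paintings to study toric extensions in complexity one; see \cite{Liu}. Goertsches, Konstantis and Zoller \cite{GKZ} twist equivariant sphere bundles to show that a GKM graph does not determine the manifold. Section~\ref{sect:5} uses Klyachko's toric vector bundles \cite{Kl}, and the relation between weights and coverings of a fan used in Section~\ref{sect:6} appears in Payne's work \cite{Pa}. Torus manifolds over contractible manifolds with non-simply connected boundary were brought into the present problem by Solomadin \cite{So2}.
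\end{remark}

The paper is arranged as follows. Section~\ref{sect:2} recalls the group of axial functions and some facts on fixed sets. The two parts of Theorem~\ref{main:1} are proved in Sections~\ref{sect:3} and~\ref{sect:4}. Theorem~\ref{main:3} is proved in Section~\ref{sect:5}, and Theorem~\ref{main:4} in Section~\ref{sect:6}. The last three sections are independent of each other.

\section{Axial functions and extensions of torus actions}\label{sect:2}

This section collects the known facts that we need. Let $M$ satisfy \eqref{star}. Cohomology has integer coefficients unless we say otherwise.

\subsection{The group of axial functions}

The graph $\Gamma$ of $M$ has vertex set $M^T$, and a pair of opposite edges $e,\overline e$ for each invariant sphere $S_e$. The label $\alpha(e)$ is the weight of $S_e$ at the initial vertex $i(e)$. Let $H_e$ be the identity component of $\ker\alpha(e)$. By $3$-independence, the weights of $H_e$ on the normal bundle of $S_e$ are pairwise independent. Hence $H_e$ splits $TM|_{S_e}$ canonically into complex line bundles. Following these line bundles from one end of $e$ to the other gives the \emph{connection} $e'\mapsto\nabla_ee'$, and
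\[
\alpha(\nabla_ee')=\alpha(e')+c_e(e')\alpha(e),
\]
where $-c_e(e')$ is the degree of the line bundle belonging to $e'$.

\begin{definition}[Group of axial functions \cite{Ku}]
The group $\A(M)$ consists of the functions $f:E(\Gamma)\to\Z$ such that
\begin{equation}\label{eq:axial}
f(\nabla_ee')=f(e')+c_e(e')f(e)\qquad\text{whenever } i(e)=i(e').
\end{equation}
\end{definition}

In \cite{Ku} the integer $f(e)$ is written $f(i(e))_e$. Taking $e'=e$ gives $f(\overline e)=-f(e)$. Since $\Gamma$ is connected, $f$ is determined by its values on the $m$ edges at one vertex. The next lemma is Kuroki's bound, stated for smooth extensions.

\begin{lemma}\label{lem:ext}
An extension $\wT$ fixes every vertex and acts complex linearly on each $T_{i(e)}S_e$, say with weight $\widetilde\alpha(e)$. The formula $f_\lambda(e)=\langle\widetilde\alpha(e),\lambda\rangle$ defines an injective homomorphism ${\rm Hom}(S^1,\wT)\to\A(M)$, $\lambda\mapsto f_\lambda$.
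\end{lemma}

\begin{proof}
The group $\wT$ is connected and commutes with $T$, so it preserves every component of the fixed set of a subtorus of $T$. In particular it preserves the vertices and the spheres $S_e$. It also preserves the weight spaces at each vertex and the line summands of the normal bundle of $S_e$, because these are real isotypical components for $T$ and for $H_e$ respectively. On each of them, multiplication by $\sqrt{-1}$ is the action of an element of $T$. Hence $\wT$ acts complex linearly.

The two weights of an equivariant line bundle over $S_e$ differ by its degree times $\widetilde\alpha(e)$, and $\widetilde\alpha(\overline e)=-\widetilde\alpha(e)$. This gives \eqref{eq:axial}. The map is injective because an effective action on a connected manifold is faithful on the tangent space at a fixed point.
\end{proof}

We write $\A_{\wT}\subset\A(M)$ for the image. It has rank $\dim\wT$ and contains $\A_T$.

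\subsection{Strata}

We use two results of Masuda and Panov.

\begin{theorem}[{\cite[Lemma 2.2, Theorem 2 and Lemma 4.5]{MP}}]\label{thm:MP}
Let a torus act smoothly on a closed connected orientable manifold $X$.
\begin{enumerate}
\item If $H^{\rm odd}(X)=0$, then every component of the fixed set of a subtorus has no odd cohomology and contains a fixed point of the whole torus.
\item Suppose that the action is effective, has a fixed point, and that the torus has dimension $\frac12\dim X$. Then $H^{\rm odd}(X)=0$ if and only if the action is locally standard and all faces of the orbit space, including the orbit space itself, are acyclic. In this case the orbit map has a continuous section.
\end{enumerate}
\end{theorem}

Let $\wT$ be an extension, possibly $T$ itself. A \emph{$\wT$-stratum} is a component $N$ of $M^H$ for a subtorus $H\subset\wT$. Its graph $\Gamma_N\subset\Gamma$ consists of the vertices and spheres contained in $N$. The edges of $\Gamma_N$ at a vertex are those for which $\widetilde\alpha(e)$ is trivial on $H$. Every $T$-stratum is a $\wT$-stratum.

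\begin{lemma}\label{lem:strata}
Let $N$ and $N'$ be $\wT$-strata.
\begin{enumerate}
\item $N$ is an orientable $\wT$-invariant submanifold, $H^{\rm odd}(N)=0$, and $\Gamma_N$ is non-empty and connected.
\item If $\Gamma_{N'}\subset\Gamma_N$, then $N'\subset N$.
\item Every component of $N\cap N'$ is a $\wT$-stratum.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be components of $M^H$ and $M^{H'}$. The action of $H$ orients the normal bundle of $N$. The rest of (1) follows from Theorem~\ref{thm:MP}(1) and the Chang--Skjelbred lemma \cite{CS}, which identifies $H^0_T(N;\mathbb Q)$ with $H^0(\Gamma_N;\mathbb Q)$. In (2), $H$ acts trivially on the tangent space of $N'$ at a vertex, and hence on $N'$. For (3), use the torus generated by $H$ and $H'$.
\end{proof}

\section{The improved upper bound}\label{sect:3}

In this section we define $\rho(M)$ and prove Theorem~\ref{main:1}(1). If $f\in\A(M)$ comes from a circle action, then the edges on which $f$ vanishes are filled in by the fixed set of that circle. We test whether such a filling is possible up to homotopy.

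\subsection{Obstructed axial functions}

For a connected subgraph $\Theta\subset\Gamma$, let $Z_\Theta\subset M$ be the union of all $T$-strata whose graphs are contained in $\Theta$.

A \emph{model} of $\Theta$ is an equivariant continuous map $q:M\to X$ with the following properties. The target $X$ is a closed connected orientable smooth $T$-manifold with $H^{\rm odd}(X)=0$. The map $q$ sends the vertices of $\Theta$ bijectively onto $X^T$. For each vertex $v$ of $\Theta$, the weights of $X$ at $q(v)$ are, up to sign, the labels of the edges of $\Theta$ at $v$.

\begin{definition}\label{def:obs}
The subgraph $\Theta$ is \emph{obstructed} if one of the following holds.
\begin{enumerate}
\item[(a)] The labels of $\Theta$ at each vertex are linearly independent, and no continuous section of $Z_\Theta\to Z_\Theta/T$ is null-homotopic in $M$.
\item[(b)] There are a model $q:M\to X$ and a map $\gamma$ from a sphere to $Z_\Theta$ such that $q\circ\gamma$ is null-homotopic in $X$, but $\gamma$ is not null-homotopic in $M$.
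\end{enumerate}
For $f\in\A(M)$, let $\Gamma_f$ consist of all vertices of $\Gamma$ and the edges with $f(e)=0$. We call $f$ \emph{obstructed} if some component of $\Gamma_f$ is obstructed. Put
\[
\rho(M)=\max\{\rk B\mid \A_T\subset B\subset\A(M),\ B\text{ a subgroup with no obstructed element}\}.
\]
\end{definition}

\subsection{Proof of Theorem~\ref{main:1}(1)}

The inequality $\rho(M)\le\rk\A(M)$ is clear. The following proposition shows that $\A_{\wT}$ is one of the subgroups $B$ above for every extension $\wT$. Hence $\rho(M)$ is well defined and $\tau(M)\le\rho(M)$.

\begin{proposition}
If $\wT$ is an extension, then no element of $\A_{\wT}$ is obstructed.
\end{proposition}

\begin{proof}
Let $\Theta$ be a component of $\Gamma_{f_\lambda}$, and let $N$ be the component of $M^{\lambda(S^1)}$ through a vertex of $\Theta$. By Lemma~\ref{lem:strata}, we have $\Gamma_N=\Theta$, $Z_\Theta\subset N$ and $H^{\rm odd}(N)=0$.

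Suppose that the labels of $\Theta$ are linearly independent at each vertex. Then $T$ acts on $N$ through an effective quotient of dimension $\frac12\dim N$. By Theorem~\ref{thm:MP}(2), the space $N/T$ is acyclic and there is a section $N/T\to N$. Since $M$ is simply connected, obstruction theory shows that this section is null-homotopic in $M$. So is its restriction to $Z_\Theta/T$. Thus (a) fails.

Now let $q:M\to X$ be a model, and let $v$ be a vertex of $\Theta$. Let $u$ be the equivariant Thom class of the point $q(v)\in X$. The class $q^*u$ restricts at $v$ to the Euler class of $T_vN$, up to sign, and it vanishes at the other fixed points of $N$. The localization formula gives $\int_Nq^*u=\pm1$. So $q|_N$ has degree $\pm1$, and is surjective in homology. Both $H_*(N)$ and $H_*(X)$ are free and concentrated in even degrees, and the rank of each is its number of fixed points. Hence $q|_N$ is a homology isomorphism.

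Since $M$ is simply connected, there is no obstruction to extending the inclusion $N\to M$ over the mapping cylinder of $q|_N$. The inclusion therefore factors through $q|_N$ up to homotopy. Thus (b) fails.
\end{proof}

\section{Maximal torus actions on sphere bundles over $\C P^n$}\label{sect:4}

This section proves Theorem~\ref{main:1}(2). Fix $3\le n\le\ell\le m$, and put $k=m-n$.

\subsection{The Hamiltonian manifold}

Let $Y=\C P^n$ with the standard action of $T$. Let $P\subset Y$ be the simplex of points with non-negative real homogeneous coordinates. Choose a moment map $\mu:Y\to\R^n$ with $0$ in the interior of its image. Then $Y$ is covered by the set $U_0$ of free orbits and by $U_1=Y\setminus\mu^{-1}(0)$. Define the smooth map $\theta:U_0\to T$ by $\theta(y)^{-1}y\in P$.

For $a\in S^2$ and $z\in S^1$, let $R(a,z)\in SO(3)$ be the rotation about $a$ by the angle $\arg z$. Take a character $\chi$ of $T$ and a smooth map $\phi:S^{n-1}\to S^2$. Put $\hat\phi=\phi(\mu/|\mu|):U_1\to S^2$. Let $t\in T$ act by
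\[
t(y,w)=(ty,w)\ \text{ on }U_0\times S^2,\qquad
t(y,w)=\bigl(ty,R(\hat\phi(y),\chi(t))w\bigr)\ \text{ on }U_1\times S^2 .
\]
Glue the first piece to the second by the equivariant map
\[
(y,w)\longmapsto\bigl(y,R(\hat\phi(y),\chi(\theta(y)))w\bigr).
\]
This gives a smooth equivariant $S^2$-bundle $B(\phi,\chi)\to Y$ with structure group $SO(3)$. If $\phi$ is constant, it is $Y\times S^2$ with a diagonal action, and the rotations of $S^2$ about $\phi$ give an additional commuting circle action.

Choose characters $\chi_1,\dots,\chi_k$ so that, at each fixed point of $Y$, any $n$ among these characters and the $n$ tangent weights are linearly independent. This only requires avoiding the zeros of finitely many non-zero polynomials. We have $\pi_{n-1}(S^2)\ne0$ for every $n\ge3$ \cite{IMW}. So we may choose $\phi_i$ constant for $i\le\ell-n$, and not null-homotopic for $\ell-n<i\le k$. Put
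\[
M=B(\phi_1,\chi_1)\times_Y\dots\times_YB(\phi_k,\chi_k).
\]
This is an $(S^2)^k$-bundle over $\C P^n$, so it is simply connected and has no odd cohomology.

The first $\ell-n$ factors provide an extension to $T^\ell$, so $\tau(M)\ge\ell$. The torus $T^\ell$ acts by automorphisms of the associated principal $SO(3)^k$-bundle. Take the coupling form of an invariant connection, and add a large multiple of the pull-back of the Fubini--Study form. The result is a $T^\ell$-invariant symplectic form \cite[Chapter 1]{GLS}. The action is Hamiltonian because $M$ is simply connected. We fix an invariant compatible almost complex structure.

\subsection{The GKM graph}

For $\delta\in\{\pm1\}^k$ there is an equivariant section
\[
s_\delta:U_1\to M,\qquad s_\delta(y)=(y,\delta_1\hat\phi_1(y),\dots,\delta_k\hat\phi_k(y)).
\]
The fixed points of $T$ are the points $s_\delta(v)$ with $v\in Y^T$. The weights there are those of $T_vY$ together with $\delta_1\chi_1,\dots,\delta_k\chi_k$. Hence $M$ is an $n$-independent GKM manifold. Its \emph{horizontal} edges are the images of the coordinate lines under the sections $s_\delta$. Its \emph{vertical} edges are the coordinate spheres through the fixed points in the fibres over $Y^T$.

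This labelled graph does not depend on the maps $\phi_i$, and by $3$-independence it determines the connection. So it is the graph obtained when all $\phi_i$ are constant, that is, the graph of a subtorus acting on $\C P^n\times(S^2)^k$. For $b\in\Z^k$, rotating the $i$th sphere of this product with speed $b_i$ gives an element $f_b\in\A(M)$. It is zero on horizontal edges and equals $\pm b_i$ on the vertical edges in the $i$th direction. Comparing values at one vertex, we obtain
\begin{equation}\label{eq:A}
\A(M)=\A_T\oplus\{f_b\mid b\in\Z^k\}\simeq\Z^m .
\end{equation}

\subsection{The maximal torus action}

\begin{lemma}\label{lem:fb}
If $b_i\ne0$ for some $i>\ell-n$, then $f_b$ is obstructed.
\end{lemma}

\begin{proof}
Put $J=\{j\mid b_j=0\}$. The vertices $s_\delta(v)$ with $\delta_i=1$ for all $i\notin J$ span a component $\Theta$ of $\Gamma_{f_b}$. Let $X$ be the fibre product of the bundles $B(\phi_j,\chi_j)$ with $j\in J$, so that $X=Y$ if $J$ is empty. The projection $q:M\to X$ is a model of $\Theta$.

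Write $s=s_{(1,\dots,1)}$ and fix a vertex $v$ of $P$. Let $D\subset Y$ be a coordinate hyperplane. By $n$-independence, every $\chi_i$ is non-trivial on the circle which fixes $D$. Hence $s(D)$ is a $T$-stratum, and its graph lies in $\Theta$. It follows that $s(\partial P)\subset Z_\Theta$. For $j\in J$, the $j$th vertical sphere $S_j$ through $s(v)$ also lies in $Z_\Theta$. Define
\[
\gamma=[s|_{\partial P}]-\sum_{j\in J}[\hat\phi_j:\partial P\to S_j]\ \in\ \pi_{n-1}(Z_\Theta,s(v)).
\]

The gluing maps are the identity over $P$. Therefore $M|_P=P\times(S^2)^k$, and this space contains all the spheres in the formula for $\gamma$. In $\pi_{n-1}(M|_P)=\pi_{n-1}(S^2)^k$, that formula gives the element with components $[\phi_i]$ for $i\notin J$, and $0$ for $i\in J$. Its image in $\pi_{n-1}(X|_P)$ is zero, so $q_*\gamma=0$. On the other hand, this element is non-zero by hypothesis. Since $\pi_n(\C P^n)=0$ for $n\ge3$, the inclusion of the fibre into $M$ is injective on $\pi_{n-1}$. So $\gamma$ is non-zero in $\pi_{n-1}(M)$, and Definition~\ref{def:obs}(b) applies.
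\end{proof}

By \eqref{eq:A} and Lemma~\ref{lem:fb}, a subgroup $B\supset\A_T$ with no obstructed element lies in
\[
\A_T\oplus\{f_b\mid b_i=0\text{ for all }i>\ell-n\}.
\]
Hence $\ell\le\tau(M)\le\rho(M)\le\ell$. This completes the proof of Theorem~\ref{main:1}, and Corollary~\ref{main:2} follows.

\section{Projective varieties whose actions do not extend to $T^m$}\label{sect:5}

In this section we prove Theorem~\ref{main:3}. Write $n=2j+2$ with $j\ge2$, and $m=n+r-1$. The variety is the projectivization of a toric vector bundle of rank $r$, whose gluing matrices come from a torsion class in the algebraic $K$-theory of $\C$.

\subsection{A locally triangular map}

For a total order $\prec$ on $\{1,\dots,r\}$, let $U_\prec\subset GL_r(\C)$ be the group of matrices $(u_{ik})$ with $u_{ii}=1$ for all $i$, and $u_{ik}=0$ whenever $i\prec k$. We call a coset $U_\prec g\subset GL_r(\C)$ \emph{triangular}. It is an affine space of matrices, and so it is convex.

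Volodin's complex $V_r$ \cite{Vo} has the elements of $GL_r(\C)$ as vertices, and the finite subsets of triangular cosets as simplices. Affine interpolation gives a continuous map $\Phi:V_r\to GL_r(\C)$. Put $V=\bigcup_rV_r$. Let $G=\bigcup_rGL_r(\C)$ with its usual topology, and let $G^\delta$ be the same group made discrete. Let $X\subset BG^\delta$ be the union of the classifying spaces of all the discrete groups $U_\prec$. We use three theorems of Suslin.
\begin{enumerate}
\item[(S1)] The space $X$ is acyclic, and $X\to BG^\delta\to(BG^\delta)^+$ is a homotopy fibre sequence \cite{Su1}.
\item[(S2)] For each $d$, the inclusion $V_r\to V$ is $d$-connected for all sufficiently large $r$ \cite{Su2}.
\item[(S3)] The map $(BG^\delta)^+\to BG$ induces isomorphisms on homotopy groups with finite coefficients \cite{Su3}.
\end{enumerate}
A map $g:K\to GL_r(\C)$ defines a vector bundle on the suspension $\Sigma K$ by clutching. We denote its $j$th Chern class by $c_j(g)$.

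\begin{lemma}\label{lem:vol}
There is $r_0$, depending only on $j$, with the following property. Let $r\ge r_0$, let $p\ge j$ be a prime, and let $K$ be a finite complex homotopy equivalent to $S^{2j-2}\cup_pe^{2j-1}$. Then there is a continuous map $g:K\to GL_r(\C)$ such that $c_j(g)\ne0$ in $H^{2j}(\Sigma K;\F_p)$, and $g$ maps a neighbourhood of each point into a triangular coset.
\end{lemma}

\begin{proof}
The principal $G^\delta$-bundle over $X$ is the simplicial set of ordered tuples lying in a triangular coset. Its natural map to $V$ is a homotopy equivalence, so $V$ is the homotopy fibre of $X\to BG^\delta$. Since $\Phi$ is $G^\delta$-equivariant, it trivializes the associated principal $G$-bundle over $X$. In other words, $\Phi:V\to G\simeq\Omega BG$ is the map of homotopy fibres induced by a null-homotopy of $X\to BG$.

As $X$ is acyclic, every map $X\to G$ is null-homotopic. So this null-homotopy is unique up to homotopy, and we may take the one coming from (S1). Thus $\Phi$ is identified with the composite $V\simeq\Omega(BG^\delta)^+\to\Omega BG$.

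Let $g_0:K\to S^{2j-1}\to G$ be the pinch map followed by a generator of $\pi_{2j-1}(G)$. By Bott's theorem, $c_j(g_0)$ is $\pm(j-1)!$ times a generator, which is non-zero modulo $p$. By (S3), $g_0$ lifts through $\Phi$ to $V$ up to homotopy. Let $r_0$ be given by (S2) with $d=2j-1$. Then the lift deforms to a map $h$ into a finite subcomplex $V'\subset V_r$.

Take $0<\varepsilon<1/(\dim V'+1)$. Define $\nu:V'\to V'$ by replacing each barycentric coordinate $t$ with $\max(t-\varepsilon,0)$ and rescaling. This map is homotopic to the identity, and it sends a neighbourhood of each point into one closed simplex. The map $g=\Phi\circ\nu\circ h$ has the required properties.
\end{proof}

From now on we fix $r\ge r_0$ and a prime $p>n+r$.

\subsection{The variety and its GKM graph}

We first construct a fan. Embed a triangulation of $S^1\cup_pe^2$ linearly, with rational vertices, in an affine hyperplane of $\R^n$ which misses the origin. This is possible since $n-1\ge5$. Choose a finite essential arrangement of rational linear hyperplanes such that the cone over each simplex is a union of cones of the arrangement. The fan of the arrangement is projective, being the normal fan of a zonotope. It has a smooth projective refinement \cite[Section 11.1]{CLS}. We subdivide that refinement barycentrically, and call the resulting smooth projective fan $\Delta$.

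We also regard $\Delta$ as an abstract simplicial complex triangulating $S^{n-1}$. It contains a triangulation $K'$ of $S^1\cup_pe^2$ as a full subcomplex. Let $K$ be the full subcomplex on the remaining vertices. It is a deformation retract of $S^{n-1}\setminus K'$, so it is simply connected by general position. By Alexander duality, its reduced homology is $\Z/p$, in degree $n-4=2j-2$. Hence Lemma~\ref{lem:vol} provides a map $g:K\to GL_r(\C)$.

Star subdivisions at the cones of $K$ keep $\Delta$ smooth and projective. They leave $K'$ unchanged, and keep $K$ and $K'$ full and complementary. Using them, we replace the abstract complex $K$ by an iterated barycentric subdivision, so that the following two statements hold.
\begin{itemize}
\item The map $g$ sends the closed star in $K$ of each vertex $v$ into a triangular coset $C_v$, say for the order $\prec_v$.
\item There is a colouring $\kappa$ of the vertices of $K$ by $1,\dots,n$ which is injective on each simplex.
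\end{itemize}
Since $\dim K'=2$, each maximal simplex $\sigma$ of $\Delta$ has at least $n-3$ vertices in $K$. Let $g_\sigma$ be the value of $g$ at one of them. Then
\begin{equation}\label{eq:coset}
g_\sigma\in C_v\qquad\text{for all vertices }v\in\sigma\cap K .
\end{equation}

Next we choose weights. As $p>n+r$, there is a Cauchy matrix $(\bar a_{li})$ over $\F_p$ with $0\le l\le n$ and $1\le i\le r$. All its minors are non-zero. Scale its columns so that $\bar a_{0i}=1$. For each vertex $v\in K$, choose integers $a_{vi}\equiv\bar a_{\kappa(v)i}\pmod p$ such that $a_{vi}<a_{vk}$ exactly when $i\prec_vk$. For $v\in K'$, put $a_{vi}=0$. Subtracting the $i$th column from the others shows that, for every simplex $\sigma$ of $K$ and every $i$,
\begin{equation}\label{eq:minors}
\text{all minors of }(a_{vk}-a_{vi})_{v\in\sigma,\ k\ne i}\text{ are non-zero modulo }p.
\end{equation}

Let $Y$ be the toric variety of $\Delta$, with invariant divisors $D_v$. Put $Y_K=\bigcup_{v\in K}D_v$ and $Y_{K'}=\bigcup_{v\in K'}D_v$. A maximal simplex $\sigma$ gives a chart $W_\sigma\simeq\C^n$ with coordinates $(z_v)_{v\in\sigma}$. Let $\Lambda_\sigma$ be the diagonal matrix whose $i$th entry is $\prod_{v\in\sigma}z_v^{a_{vi}}$. Glue the bundles $W_\sigma\times\C^r$ by the transition matrices
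\[
\Lambda_{\sigma'}\,g_{\sigma'}g_\sigma^{-1}\,\Lambda_\sigma^{-1}.
\]
For $v\in\sigma\cap\sigma'$, a non-zero $(i,k)$-entry of this matrix has order $a_{vi}-a_{vk}$ along $D_v$. If $v\in K'$, this order is zero. If $v\in K$, then $g_{\sigma'}g_\sigma^{-1}\in U_{\prec_v}$ by \eqref{eq:coset}, so the order is positive when $i\neq k$. The transition matrices are therefore regular, and so are their inverses. We obtain an algebraic vector bundle $E$ on $Y$, on which $t\in(\C^*)^n$ acts by $\Lambda_\sigma(t)$ in the chart $\sigma$.

Replacing all $g_\sigma$ by the identity gives a split bundle $E_0=L_1\oplus\dots\oplus L_r$. The two systems of transition matrices agree on $Y_K$. Thus we may identify
\begin{equation}\label{eq:split}
E|_{Y_K}=E_0|_{Y_K}.
\end{equation}
Let $M=\PP(E)$ be the bundle of lines in $E$. It is a simply connected smooth projective variety of dimension $m$ with no odd cohomology.

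\begin{lemma}\label{lem:graph}
The manifold $M$ is an $(n-3)$-independent GKM manifold with the same GKM graph as $\PP(E_0)$, and $\rk\A(M)=m$.
\end{lemma}

\begin{proof}
The fixed points are indexed by the pairs $(\sigma,i)$, with $\sigma$ maximal and $1\le i\le r$. Let $\epsilon_v$ be the weight of the $z_v$-axis in $W_\sigma$. The weights at $(\sigma,i)$ are
\begin{equation}\label{eq:weights}
\epsilon_v\quad(v\in\sigma),\qquad\qquad\sum_{v\in\sigma}(a_{vk}-a_{vi})\epsilon_v\quad(k\ne i).
\end{equation}
Take $n-3$ of them, of which $d$ are of the second kind. Then at least $d$ vertices $v\in\sigma\cap K$ have $\epsilon_v$ not among those taken. So the chosen weights are independent by \eqref{eq:minors}.

All invariant curves of $Y$ lie in $Y_K$, so \eqref{eq:split} identifies the two graphs. Since $\PP(E_0)$ is toric, Lemma~\ref{lem:ext} gives $\rk\A(M)=m$.
\end{proof}

\subsection{A relative Euler class}

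Let $M_K$ and $M_{K'}$ be the preimages of $Y_K$ and $Y_{K'}$ in $M$. For a non-empty simplex $\sigma$ of $K$ and $S\subset\{1,\dots,r\}$, let $M_{\sigma,S}\subset M_K$ be the restriction of $\PP(\bigoplus_{i\in S}L_i)$ to $\bigcap_{v\in\sigma}D_v$. Write $|\sigma|$ for the number of vertices of $\sigma$, and put
\[
Z=\bigcup_{|S|\le|\sigma|}M_{\sigma,S}.
\]

\begin{lemma}\label{lem:Z}
If $1\le|S|\le|\sigma|$, then $M_{\sigma,S}$ is a $T$-stratum. Every point outside $Z\cup M_{K'}$ has a finite stabilizer of order prime to $p$.
\end{lemma}

\begin{proof}
Let $T_\sigma\subset T$ be the torus of dimension $|\sigma|$ which fixes $\bigcap_{v\in\sigma}D_v$, and let $i\in S$. The expressions \eqref{eq:weights} define characters of $T_\sigma$. By \eqref{eq:minors}, any $|\sigma|$ of them are independent modulo $p$.

Let $H\subset T_\sigma$ be the common kernel of the $|S|-1$ characters with $k\in S\setminus\{i\}$. If $|S|\le|\sigma|$, all the other characters are non-trivial on the identity component of $H$. They are the normal weights of $M_{\sigma,S}$, which is therefore a stratum. If $|S|>|\sigma|$, then $H$ is finite of order prime to $p$. Finally, a point outside $Z\cup M_{K'}$ either lies over the open orbit of $Y$, where the action is free, or has a finite group $H$ of this kind as its stabilizer.
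\end{proof}

Let $A_\sigma:E\to E_0$ be the map over $W_\sigma$ which is the identity in the chart $\sigma$. Choose a $T$-invariant partition of unity $(\psi_\sigma)$ subordinate to the charts, and put $A=\sum\psi_\sigma A_\sigma$. Over $Y_K$ this equivariant homomorphism is the identification \eqref{eq:split}. Restricting $A$ to the tautological line gives an invariant section
\[
s=(s_1,\dots,s_r)\quad\text{of}\quad\mathcal L_1\oplus\dots\oplus\mathcal L_r,\qquad\mathcal L_i={\rm Hom}(\mathcal O(-1),L_i),
\]
which has no zero on $M_K$. It defines a relative Euler class $\eu\in H_T^{2r}(M,M_K;\F_p)$. Let $\eu_Z$ be its image in $H_T^{2r}(M,Z;\F_p)$. Theorem~\ref{main:3} follows from Lemma~\ref{lem:graph} and the next two lemmas.

\begin{lemma}
If $\tau(M)=m$, then $\eu_Z=0$.
\end{lemma}

\begin{proof}
Let $\wT$ be an extension of dimension $m$. We construct an invariant section without zeros which is homotopic to $s$ over $Z$.

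Let $f_i\in\A(M)$ come from the circle acting on $\PP(E_0)$ by scalar multiplication on $L_i$. At a vertex $(\sigma,k)$ with $k\ne i$, it equals $1$ on the edge to $(\sigma,i)$ and $0$ on the other edges. These vertices span a component $\Theta_i$ of $\Gamma_{f_i}$. Since $\A_{\wT}$ has finite index in $\A(M)$, a positive multiple of $f_i$ comes from a circle in $\wT$. This circle fixes a $\wT$-stratum $N_i$ of real codimension two with graph $\Theta_i$, and it orients the normal bundle of $N_i$.

So $N_i$ defines a $T$-equivariant complex line bundle with an invariant section whose zero set is $N_i$. At $(\sigma,k)$ this bundle has weight $\sum_v(a_{vi}-a_{vk})\epsilon_v$ for every $k$, as does $\mathcal L_i$. Equivariant line bundles are classified by $H^2_T(M)$ \cite{HY}. This group injects into $H^2_T(M^T)$, because $H^{\rm odd}(M)=0$. Hence $\mathcal L_i$ has a continuous invariant section $s_i'$ with zero set $N_i$. No vertex belongs to all the graphs $\Theta_i$, so $\bigcap_iN_i=\emptyset$ by Lemma~\ref{lem:strata}. Thus $s'=(s_1',\dots,s_r')$ has no zero on $M$.

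Let $|S|\le|\sigma|$. The intersection of $\Theta_i$ with the graph of $M_{\sigma,S}$ is the graph of $M_{\sigma,S\setminus\{i\}}$. By Lemmas~\ref{lem:strata} and~\ref{lem:Z}, it follows that
\[
N_i\cap M_{\sigma,S}=M_{\sigma,S\setminus\{i\}}.
\]
So $s_i$ and $s'_i$ have the same zeros on $Z$. Their ratio is an invariant map from $Z_i=Z\setminus s_i^{-1}(0)$ to $\C^*$.

Scaling the other fibre coordinates to zero deforms $Z_i$ equivariantly onto $\PP(L_i)|_{Y_K}\simeq Y_K$. The space $Y_K/T$ is a union of facets of the polytope $Y/T$ with nerve $K$, so it is simply connected. Hence $s_i'=e^{\eta_i}s_i$ on $Z_i$, for an invariant continuous function $\eta_i$. For $0\le t\le1$, extend $e^{t\eta_i}s_i$ by zero to $Z$. This is a continuous homotopy, because its norm is at most $\max(|s_i|,|s_i'|)$, and it does not change the zero set. Therefore $s|_Z$ and $s'|_Z$ are homotopic through invariant sections without zeros. Since $s'$ has no zero on $M$, we get $\eu_Z=0$.
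\end{proof}

\begin{lemma}
We have $\eu_Z\ne0$.
\end{lemma}

\begin{proof}
All coefficients in this proof are $\F_p$. Let $P=Y/T$, with facets $F_v=D_v/T$, and put $F=Y_K/T$ and $F'=Y_{K'}/T$. Identify $\partial P$ with the complex $\Delta$ so that $F_v$ is the closed star of $v$ in the barycentric subdivision. Then $F$ and $F'$ are regular neighbourhoods of $K$ and $K'$. They cover $\partial P$ and meet along their common boundary.

Outside $Y_K$, the matrices $\Lambda_\sigma g_\sigma$ and $\Lambda_\sigma$ give equivariant trivializations of $E$ and $E_0$. In these trivializations, $A$ is the matrix
\[
\gamma=\sum_\sigma\psi_\sigma g_\sigma,
\]
which is a continuous function on all of $P$. By \eqref{eq:coset} and convexity, $\gamma(F_v)\subset C_v$ for $v\in K$. In particular $\gamma$ is invertible on $F$. The map $g$ also sends $F_v\cap K$ into $C_v$. So the linear homotopy from $\gamma|_K$ to $g$ stays in $GL_r(\C)$.

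Let $\zeta$ be the bundle on $P\cup{\rm Cone}(F)\simeq\Sigma K$ clutched by $\gamma|_F$, and let $c_i\in H^{2i}(P,F)$ be its Chern classes. By Lemma~\ref{lem:vol}, $c_j\ne0$. By Lefschetz duality there is $\beta\in H^2(P,F')$ such that $c_j\beta\ne0$ in $H^n(P,\partial P)$. Let $x$ be the equivariant first Chern class of $\mathcal O(1)$, and consider
\[
\omega=\eu\cdot\,\beta\,x^{j-1}\ \in\ H_T^{2m-n}(M,M_K\cup M_{K'})=H_c^{2m-n}(\Int P\times\C P^{r-1}).
\]

We claim that $\omega\ne0$. The class $\eu$ is supported over $\{\det\gamma=0\}$, which misses $F$. The class $\beta$ is supported in a closed set which misses $F'$. By excision, $\omega$ depends only on the data over $\Int P$. We may therefore compute it on $P\times\C P^{r-1}$, using the section $(y,[\xi])\mapsto\gamma(y)\xi$ of $\mathcal O(1)^{\oplus r}$. This section extends over the cone, without new zeros, to a section of $\zeta\otimes\mathcal O(1)$. Its relative Euler class is thus $\sum_{i\ge1}c_i\times x^{r-i}$. For degree reasons $c_i\beta=0$ when $i\ne j$. Hence
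\[
\omega=c_j\beta\times x^{r-1}\ne0 .
\]

Finally, put $O=M\setminus(Z\cup M_{K'})$. This is a connected oriented manifold. By Lemma~\ref{lem:Z}, $T$ acts on it with finite stabilizers of order prime to $p$. So the Vietoris--Begle theorem gives
\[
H_T^*(M,Z\cup M_{K'})=H_c^*(O/T),
\]
and $O/T$ is a connected orientable $\F_p$-cohomology manifold of dimension $2m-n$. Extension by zero from its connected open subset $\Int P\times\C P^{r-1}$ is an isomorphism in the top degree. It sends $\omega$ to $\eu_Z\cdot\,\beta\,x^{j-1}$. Therefore $\eu_Z\ne0$.
\end{proof}

\section{GKM manifolds whose graphs do not extend}\label{sect:6}

This last section proves Theorem~\ref{main:4}. Let $n\ge4$ and $r=m-n+1\ge5$. We construct a $\C P^{r-1}$-bundle over a torus manifold such that loops in the graph of the base permute the fixed points of the fibre.

\subsection{The base manifold}

\begin{lemma}\label{lem:Q}
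There are a compact contractible smooth $n$-manifold $Q$ and an $r$-sheeted covering of $\partial Q$ such that the monodromy group is the alternating group $A_r$, and the associated permutation bundle is trivial as a complex vector bundle.
\end{lemma}

\begin{proof}
The group $A_r$ is generated by conjugates of $A_5$. So if a group maps onto $A_5$, then a free product of finitely many copies of it maps onto $A_r$.

For $n\ge5$ we use Newman's construction \cite{Ne}. The presentation complex of $\langle a,b\mid a^5=b^3=(ab)^2\rangle$ is acyclic, and its fundamental group maps onto $A_5$. Hence a finite wedge $C$ of copies of it is acyclic, and $\pi_1(C)$ maps onto $A_r$. Embed $C$ piecewise linearly in $S^n$. Let $Q^*$ be a smooth regular neighbourhood, and let $Q$ be the closure of its complement. By general position, $Q$ is simply connected and $\pi_1(\partial Q)\simeq\pi_1(C)$. By Alexander duality $Q$ is acyclic, and hence contractible. The permutation bundle extends over the acyclic space $Q^*$, so it is trivial.

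For $n=4$, the Brieskorn sphere $\Sigma(3,4,5)$ bounds a smooth contractible manifold \cite{AK}. Its fundamental group maps onto the $(3,4,5)$ triangle group, and hence onto the $(3,2,5)$ triangle group $A_5$. Take for $Q$ a boundary connected sum of copies of this manifold. Every complex vector bundle on the homology $3$-sphere $\partial Q$ is trivial.
\end{proof}

Orient $Q$, and take the barycentric subdivision of a smooth triangulation of $\partial Q$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and assign $\lambda_v=e_{i+1}$ to the barycentre $v$ of each $i$-simplex. On each positively ordered maximal simplex these vectors have determinant $\pm1$. Where the determinant is $-1$, subdivide the simplex at a new interior vertex, and assign $-(e_1+\dots+e_n)$ to that vertex. We obtain a triangulation $K$, with $N$ vertices say, in which all these determinants equal $1$.

Give $Q$ the structure of a smooth manifold with corners whose proper faces are the cells dual to $K$ (see \cite[Section 17]{Da}, and compare \cite{So2}). Let $x_v\ge0$ be a smooth defining function of the facet $F_v$. Put
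\[
\mathcal Z=\{(y,z)\in Q\times\C^N\mid |z_v|^2=x_v(y)\text{ for all }v\},\qquad Y=\mathcal Z/\ker(\lambda:T^N\to T).
\]
The kernel acts freely, and $Y$ is a closed smooth $2n$-manifold with a locally standard $T$-action and orbit space $Q$. Each coordinate $z_v$ is an invariant section of an equivariant line bundle $L_v$, and it vanishes exactly over $F_v$. At the fixed point given by a maximal simplex $\sigma$, the tangent space is $\bigoplus_{v\in\sigma}L_v$. Its weights $\epsilon_v$ form the basis dual to $(\lambda_v)_{v\in\sigma}$.

The next proof adapts Kustarev's argument for quasitoric manifolds \cite{Kus}.

\begin{lemma}
The manifold $Y$ is simply connected and $H^{\rm odd}(Y)=0$. It has an invariant almost complex structure with weights $\epsilon_v$.
\end{lemma}

\begin{proof}
The equations of $\mathcal Z$ trivialize its normal bundle, and $TQ$ is trivial. This gives an equivariant isomorphism
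\[
TY\oplus\R^{2N}\simeq\C^n\oplus\bigoplus_vL_v ,
\]
with trivial action on $\R^{2N}$ and $\C^n$. So $Y$ is orientable, and $H^{\rm odd}(Y)=0$ by Theorem~\ref{thm:MP}(2). The free part $\Int Q\times T$ has a complement of codimension two, so $\pi_1(T)$ maps onto $\pi_1(Y)$. This map is trivial because there is a fixed point.

Let $J'$ be the resulting complex structure on $TY\oplus\R^{2N}$. At the fixed point $\sigma$ it gives the orientation of $Y$ which is $\bigwedge_{v\in\sigma}(dx_v\wedge d\arg z_v)$ at nearby free points. Order $\sigma$ positively. Then this orientation differs from the product orientation of $\Int Q\times T$ by $\det(\lambda_v)_{v\in\sigma}$, times a sign depending only on $n$. It is therefore the same for all $\sigma$. Hence $J'$ induces the same orientation on $\R^{2N}$ at all fixed points. Fix a constant complex structure $J_0$ on $\R^{2N}$ with this orientation.

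We deform $J'$ equivariantly into the form $J\oplus J_0$, by induction over the cells $T/H\times D^i$ of an equivariant cell structure on $Y$. At the fixed points this is possible by the choice of $J_0$. For any other cell, put $d=\dim T/H\ge1$. Then $i\le d$, and the $H$-fixed part of the tangent space has dimension $2d$. The obstruction lies in the $i$th relative homotopy set of the inclusion
\[
O(2d)/U(d)\longrightarrow O(2d+2N)/U(d+N).
\]
This inclusion is $(2d-1)$-connected and $i\le2d-1$, so the obstruction vanishes. The deformation does not change the weights.
\end{proof}

\subsection{The projective bundle and its GKM graph}

Let $Y'\subset Y$ be the preimage of an open collar of $\partial Q$. The covering in Lemma~\ref{lem:Q} induces a covering $\widetilde K\to K$ and an equivariant covering $\widetilde Y'\to Y'$. Each facet $F_v$ is contractible. So the zero set of $z_v$ on $\widetilde Y'$ consists of $r$ disjoint submanifolds $D_w$, indexed by the vertices $w$ of $\widetilde K$ over $v$. Let $L_w$ be the equivariant line bundle which equals $L_v$ near $D_w$, and is extended trivially outside $D_w$ by means of $z_v$.

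For integers $a_w$, let $E$ be the direct image of $\bigotimes_wL_w^{a_w}$ on $Y'$. This is an equivariant bundle of rank $r$. Over the free part of $Y'$ it is the pull-back of the permutation bundle, so it is equivariantly trivial there. We extend $E$ to $Y$ by gluing it to the trivial bundle over the free part of $Y$.

Put $M=\PP(E)$. This $2m$-manifold is simply connected and has no odd cohomology. An invariant Hermitian connection on $E$ gives it an invariant almost complex structure. Its fixed points correspond to the maximal simplices of $\widetilde K$. Let $\sigma_1,\dots,\sigma_r$ be the lifts of a maximal simplex $\sigma$ of $K$, and let $v_i\in\sigma_i$ be the lift of $v\in\sigma$. The weights at $\sigma_i$ are
\[
\epsilon_v\quad(v\in\sigma),\qquad\qquad\sum_{v\in\sigma}(a_{v_k}-a_{v_i})\epsilon_v\quad(k\ne i).
\]
The $nr$ vertices $v_i$ are distinct. So every minor of $(a_{v_k}-a_{v_i})_{v\in\sigma,\,k\ne i}$ is a non-zero polynomial in the $a_w$. Choose the $a_w$ so that none of these finitely many minors vanishes. Then $M$ is an $n$-independent $(m,n)$-type GKM manifold satisfying \eqref{star}.

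Its \emph{horizontal} edges form the dual graph of $\widetilde K$, which is connected. Its \emph{vertical} edges join $\sigma_i$ to $\sigma_k$ for $i\ne k$. Over an invariant sphere of $Y$, the bundle $E$ is a sum of line bundles indexed by the sheets of the covering. Hence the connection along a horizontal edge sends horizontal edges to horizontal edges, and it moves a vertical edge by transporting both of its ends in the covering.

\subsection{Proof of Theorem~\ref{main:4}}

Let $f\in\A(M)$. The horizontal weights at a vertex form a basis of the weight lattice. After subtracting an element of $\A_T$, we may therefore assume that $f$ vanishes on the horizontal edges at one vertex. By \eqref{eq:axial} and connectedness, $f$ then vanishes on all horizontal edges.

By \eqref{eq:axial} again, the values of $f$ on vertical edges are unchanged by transport along horizontal paths. Let $e$ be the edge from $\sigma_i$ to $\sigma_k$. Some element of $A_r$ interchanges $i$ and $k$. It is the monodromy of a loop in the dual graph of $K$, since that graph is the $1$-skeleton of a cell structure on $\partial Q$. The lift of this loop starting at $\sigma_i$ transports $e$ to $\overline e$. Hence
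\[
f(e)=f(\overline e)=-f(e),
\]
and so $f=0$. This shows that $\A(M)=\A_T\simeq\Z^n$, which proves Theorem~\ref{main:4}.

\begin{remark}
In \cite{GS}, Problem~\ref{prob} is posed for labels defined up to sign. Our example answers that version too. Given an unsigned extension $\widetilde\alpha$, choose the signs so that $\widetilde\alpha$ projects to $\alpha$. Pairwise independence then forces the signed congruence relations, so the components of $\widetilde\alpha$ lie in $\A(M)$.
\end{remark}

\end{document}
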